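# Orientals are free weak ω-categories: a proof by straight-line homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maehara proved that the inclusion of $\Delta[n]$ in the complicial nerve of the $n$-th oriental is an inner complicial anodyne extension, with no need for retracts. We give a short proof. The nerve of a cone is filtered by the number of vertices at the apex. On each layer, a straight-line homotopy is an action of the monoid $\Delta[1]$, and every action of this monoid decomposes into horn attachments. The same argument proves both cone theorems of Gagna, Ozornova and Rovelli under a weaker hypothesis.

## 1. Introduction

A *marked simplicial set* is a simplicial set with a set of marked simplices of positive dimension, including all degenerate ones. In $\Delta[m]$ only the degenerate simplices are marked. For $0<k<m$:

- $\Delta^k[m]$ is $\Delta[m]$ with every simplex containing $k-1,k,k+1$ also marked;
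- $\Lambda^k[m]\subset\Delta^k[m]$ is the $k$-th horn, with the induced marking;
- $\Delta^k[m]'$ is $\Delta^k[m]$ with the faces $k-1$ and $k+1$ also marked;
- $\Delta^k[m]''$ is $\Delta^k[m]'$ with the face $k$ also marked.

The *inner complicial anodyne extensions* are generated by the maps $\Lambda^k[m]\to\Delta^k[m]$ and $\Delta^k[m]'\to\Delta^k[m]''$ under coproducts, pushouts and transfinite composition. As in [Ma], retracts are not allowed. Let $N\mathcal O_n$ be the complicial nerve of Street's $n$-th oriental [Str].

**Theorem A** (Maehara [Ma, Theorem 2.1]). *For every $n\ge0$, the map $\iota_n:\Delta[n]\to N\mathcal O_n$ that picks out the identity of $\mathcal O_n$ is an inner complicial anodyne extension.*

This exhibits $N\mathcal O_n$ as a fibrant replacement of $\Delta[n]$ in Verity's model structure [Ve].

### Previous proofs

Maehara's is the shortest proof we know of. It builds on Steiner's analysis of maps between orientals [St2, St3]. It assigns a rank, a corank and a level to simplices and sorts the non-degenerate ones into parents and children. It then proves that these are in bijection and fills the resulting horns in a lexicographic order.

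Independently, and by a longer argument, Gagna, Ozornova and Rovelli [GOR] proved that the nerve commutes up to weak equivalence with left and right cones on strong Steiner ω-categories. This gives $\Delta[n]\simeq N\mathcal O_n$ by induction. Related freeness results appear in [Lo, Ca, Ch, GH]. These use much more theory, and an equivalence does not by itself give the cell decomposition in Theorem A.

### What is new

Our proof rests on two observations.

1. A deformation retraction that is an *action of the monoid $\Delta[1]$* is automatically a composite of horn attachments (Lemma 1). This holds for arbitrary simplicial sets.
2. A simplex $x$ in the nerve of a cone splits as a conical simplex $\bar x$ plus a remainder $\check x$. Shrinking the remainder, by the formula $t\cdot x=\bar x+\check x\pi_t$, is such an action (Proposition 5).

We therefore need no levels, no classification of non-degenerate simplices, no parent–child bijection and no lexicographic analysis of faces. These make up the core of Maehara's proof [Ma, Lemmas 2.13, 2.17–2.19, 2.22]. The positivity of the fillers, which takes six claims there, takes two sentences here.

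Apart from elementary facts on simplicial sets, we import only Steiner's description of ω-functors between orientals as chain maps, on which both earlier proofs also rest. We prove the following more general statement, whose terms are defined in Section 3.

**Theorem B.** *Let $K$ be a based complex without positive cycles. Then $\Delta[0]\star NK\to N(v\star K)$ is an inner complicial anodyne extension.*

Section 6 deduces both theorems of [GOR] from it.

### What is borrowed

The induction through cones is used in [Ma] and [GOR], and our filtration corresponds to the corank of [St3, Ma]. Up to reversing the order of the vertices, $\bar x$ is Steiner's $\beta x$, and the individual simplices $t\cdot x$ occur in the proof of [St3, Theorem 4.11]. Our fillers are Steiner's wedges, as Maehara's are. The new point is that these simplices form a monoid action, and that the action laws do all the bookkeeping. Lemma 1 is close in spirit to the hyperdeformation retracts of van den Berg and Faber [BF].

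## 2. Actions of the interval

We write $x\theta$ for the action of a monotone map $\theta$ on a simplex $x$. Faces and degeneracies are $d_ix=x\delta_i$ and $s_ix=x\sigma_i$. The simplicial subset generated by $x$ is $\langle x\rangle$.

Let $Y$ be a simplicial subset of some simplicial set, and let $w$ be an $m$-simplex with
$$d_kw\notin Y,\qquad d_iw\in Y\quad\text{for all } i\ne k.$$
We call $Y\subset Y\cup\langle w\rangle$ the *horn attachment* $(w,k)$.

It is a pushout of the inclusion of the $k$-th horn in $\Delta[m]$. Indeed, a degenerate simplex $s_iz$ has two faces equal to $z$, so it lies in $Y$ as soon as all but one of its faces do. Hence $w$ and $d_kw$ are non-degenerate, and they are the only non-degenerate simplices added.

Let $I=\Delta[1]$. Its $q$-simplices are the non-decreasing sequences $t=(t_0,\dots,t_q)$ of zeros and ones. Termwise multiplication makes $I$ a simplicial monoid. Write $\mathbf 0,\mathbf 1$ for the constant sequences, and $e_j$ for the sequence with exactly $j$ zeros, whose length is determined by context. Then
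$$e_ie_j=e_{\max(i,j)},\qquad s_ie_j=\begin{cases}e_{j+1}&i<j,\\ e_j&i\ge j,\end{cases}\qquad d_je_{j+1}=e_j,\qquad d_{j+1}e_{j+1}=e_{j+1}.$$

An *action* of $I$ on a simplicial set $S$ is a simplicial map $I\times S\to S$ with $\mathbf 1\cdot x=x$ and $t\cdot(u\cdot x)=(tu)\cdot x$. A simplicial subset $T$ is *stable* if $I\cdot T\subset T$.

**Lemma 1.** *Let $I$ act on $S$, and let $T$ be a stable simplicial subset containing $\mathbf 0\cdot S$. Then $T\subset S$ is a transfinite composite of horn attachments of the form $(e_{j+1}\cdot s_jx,\ j)$, with $x\in S_q$ and $0\le j\le q$.*

*Proof.* Unions of stable subsets are stable. So it suffices, when $T\ne S$, to find one such attachment $T\subset T'$ with $T'$ stable.

Choose $z\in S_q\setminus T$ with $q$ minimal. Then $e_0\cdot z=z\notin T$, whereas $e_{q+1}\cdot z=\mathbf 0\cdot z\in T$. Choose $j$ with $e_j\cdot z\notin T$ and $e_{j+1}\cdot z\in T$, and put $x=e_j\cdot z$. Thus
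$$e_j\cdot x=x\notin T,\qquad e_{j+1}\cdot x\in T.$$
The subset $T'=T\cup I\cdot\langle x\rangle$ is stable. The orbit $I\cdot\langle x\rangle$ is the image of the prism $I\times\Delta[q]$. It is therefore generated by the images of the top simplices of the prism, which are
$$w_i=e_{i+1}\cdot s_ix\qquad(0\le i\le q).$$

- For $i<j$ we have $s_ix=s_i(e_j\cdot x)=e_{j+1}\cdot s_ix$, and so $w_i=s_ix$.
- For $i>j$ we have $w_i=e_{i+1}\cdot s_i(e_{j+1}\cdot x)\in T$.
- The simplex $w_j$ has faces $d_jw_j=x\notin T$ and $d_{j+1}w_j=e_{j+1}\cdot x\in T$. For $i\neq j,j+1$, the $q$-simplex $d_is_jx$ is degenerate, so it lies in $T$ by minimality of $q$. Hence $d_iw_j=(d_ie_{j+1})\cdot d_is_jx\in T$.

So $T'=T\cup\langle w_j\rangle$, and this is the horn attachment $(w_j,j)$. ∎

## 3. Nerves and cones

A *based complex* is a chain complex $K$ of free abelian groups in degrees $\ge-1$, with chosen bases, such that $K_{-1}=\mathbb Z$ has basis $1$ and $\partial b=1$ for each basis element $b$ of degree $0$. Write $c\ge0$ if all coefficients of the chain $c$ are non-negative. We say that $K$ is *without positive cycles* if

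> **(P)** every cycle $c\ge0$ of degree $\ge0$ is zero.

In degree $0$ this condition is automatic.

Let $C[m]$ be the augmented chain complex of the $m$-simplex. Its basis consists of the subsets $a\subset[m]$, in degree $|a|-1$, with $\emptyset=1$ and the usual alternating boundary. A monotone map $\theta$ induces a chain map, also written $\theta$. It sends $a$ to its image if $\theta$ is injective on $a$, and to $0$ otherwise.

The *nerve* $NK$ has as $m$-simplices the chain maps
$$x:C[m]\to K\quad\text{with}\quad x(\emptyset)=1\quad\text{and}\quad x(a)\ge0\ \text{ for all }a\subset[m].$$
Monotone maps act by precomposition, and $x$ is marked when $x([m])=0$. Each vertex $x(i)=x(\{i\})$ is a basis element, since it is non-negative with boundary $1$. Simplicial subsets of a nerve always carry the induced marking.

**Steiner's description** ([St1, Theorem 5.6], [St2, Theorems 3.1 and 3.2]). The ω-functors $\mathcal O_m\to\mathcal O_n$ correspond, compatibly with composition, to the augmentation-preserving chain maps $C[m]\to C[n]$ that send basis elements to sums of basis elements.

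In this description a cell is a table of chains, on which chain maps act entrywise. An $m$-cell is an identity exactly when its entry of degree $m$ vanishes, and for the top cell of $\mathcal O_m$ that entry is $[m]$. Thus
$$N\mathcal O_n=NC[n]$$
as marked simplicial sets. The map $\iota_n$ sends $\theta:[m]\to[n]$ to the induced chain map, which is marked exactly when $\theta$ is not injective. So $\iota_n$ is the inclusion of a simplicial subset with its induced marking.

### Cones

The *cone* on $K$ is the based complex
$$v\star K=K\oplus vK,\qquad \partial(vc)=c-v\,\partial c,$$
where $vK$ is a copy of $K$ shifted up by one degree. Its *apex* is $v=v1$. For example, $C[n]=v\star C[n-1]$, with the first vertex as apex.

Cones inherit (P). Suppose that $f+vg\ge0$ is a cycle of positive degree. Its boundary is $(\partial f+g)-v\,\partial g$, so (P) for $K$ gives first $g=0$ and then $f=0$. By induction, every $C[n]$ satisfies (P).

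Let $r,q\ge-1$ and $m=r+1+q\ge0$. Let $y$ be a $q$-simplex of $NK$ (the empty simplex if $q=-1$), with its vertices renumbered $r+1,\dots,m$. Define an $m$-simplex $[r]\star y$ of $N(v\star K)$ by
$$([r]\star y)(a\cup b)=\begin{cases}y(b)&|a|=0,\\ v\,y(b)&|a|=1,\\ 0&|a|\ge2,\end{cases}\qquad a\subset[0,r],\quad b\subset[r+1,m].\tag{1}$$
For $r=-1$ this is $y$, for $r=0$ it is the cone on $y$, and for $r>0$ it is a degeneracy of that cone. It is marked exactly when $r\ge1$ or $y$ is marked. So these simplices form a copy of the marked join $\Delta[0]\star NK$ inside $N(v\star K)$. This inclusion is the map in Theorem B.

### Complicial attachments

Call a horn attachment $(w,k)$ in a nerve *complicial* if $0<k<\dim w$ and
$$w(a)=0\quad\text{whenever}\quad a\supset\{k-1,k,k+1\}.\tag{2}$$
Write $Y\nearrow Y'$ if $Y\subset Y'$ is a transfinite composite of complicial horn attachments.

**Lemma 2.** *Suppose that $Y\nearrow Y'$ in $NK$. Then*

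*(a) $Y\to Y'$ is an inner complicial anodyne extension;*

*(b) $\Delta[0]\star Y\nearrow\Delta[0]\star Y'$ in $N(v\star K)$.*

*Proof.* It suffices to treat a single attachment $(w,k)$. Let $m=\dim w$.

(a) By (2), $w$ defines a marked map $\Delta^k[m]\to Y'$. The resulting pushout of $\Lambda^k[m]\to\Delta^k[m]$ is $Y'$, except that $d_kw$ is left unmarked. Expanding $w(\partial[m])=0$ and using (2) gives
$$w([m]\setminus\{k\})=w([m]\setminus\{k-1\})+w([m]\setminus\{k+1\}).$$
If $d_kw$ is marked in $Y'$, both non-negative terms on the right vanish, so $d_{k-1}w$ and $d_{k+1}w$ are marked. A pushout of $\Delta^k[m]'\to\Delta^k[m]''$ then marks $d_kw$.

(b) We have $d_0([0]\star w)=w$ and $d_{i+1}([0]\star w)=[0]\star d_iw$. So attach $(w,k)$ and then $([0]\star w,\,k+1)$. The second attachment is complicial by (1). ∎

## 4. The straight-line homotopy

Fix a based complex $K$ satisfying (P), and put
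$$X=N(v\star K),\qquad A=\Delta[0]\star NK\subset X.$$
For $x\in X_m$ write $x(a)=f(a)+v\,g(a)$ with $f(a),g(a)\in K$. Both are non-negative, and the equation $\partial x=x\partial$ gives $\partial g=-g\partial$. Call $i$ an *apex vertex* of $x$ if $x(i)=v$.

**Lemma 3.** *The apex vertices of $x$ form an initial segment of $[m]$. If there are none, then $g=0$. If all vertices are apex vertices, then $x(a)=0$ for $|a|\ge2$. In both extreme cases $x\in A$.*

*Proof.* For $i<j$ we have $x(j)-x(i)=\partial x(\{i,j\})$. The coefficient of $v$ in the boundary of a non-negative $1$-chain is at most $0$. So $x(j)=v$ forces $x(i)=v$.

If there is no apex vertex, then $g(a)=0$ for $|a|\le1$. For $|a|\ge2$, induction on $|a|$ shows that $g(a)$ is a cycle, so it is zero by (P).

If all vertices are apex vertices, then $x(a)$ is a cycle for $|a|=2$, so it is zero by (P) for the cone. The same follows for larger $a$ by induction. ∎

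Now fix $r\ge0$. For $q\ge0$ put $m=r+1+q$ and
$$S_q=\{x\in X_m:\ \text{the apex vertices of $x$ are exactly }0,\dots,r\}.$$
These sets form a simplicial set $S$. A monotone map $\theta:[p]\to[q]$ acts through the map $\tilde\theta$ that fixes $0,\dots,r$ and sends $r+1+i$ to $r+1+\theta(i)$.

**Lemma 4.** *Each $x\in S_q$ has a unique splitting $x=\bar x+\check x$ in which $\bar x=[r]\star y$ for some $y\in(NK)_q$, and the chain map $\check x$ satisfies*

*(i) $\check x(a)\in K$ for $a\subset[r,m]$.*

*Moreover,*

*(ii) $\check x(a)\ge0$ if $r\in a$;*

*(iii) $\check x(a)=0$ for $a\subset[0,r]$.*

*Proof.* For $b\subset[r+1,m]$ write $rb=\{r\}\cup b$, and extend this notation linearly. Lemma 3, applied to the face $[r+1,m]$, gives $g(b)=0$. So by (1), condition (i) holds exactly when $y(b)=g(rb)$ for all such $b$. This formula does define a simplex of $NK$, since $y(\emptyset)=1$, $y(b)\ge0$, and
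$$\partial y(b)=-g(\partial(rb))=-g(b)+g(r\,\partial b)=y(\partial b).$$

If $r\in a$, then $\bar x(a)$ equals $v\,g(a)$ when $r=\min a$, and equals $0$ otherwise. So $\check x(a)$ is $f(a)$ or $x(a)$, which proves (ii). Lemma 3, applied to the face $[0,r]$, gives (iii). ∎

For $t\in I_q$, let $\pi_t:[m]\to[m]$ send $r+1+i$ to $r$ whenever $t_i=0$, and fix everything else. Thus $\pi_{e_j}$ is the monotone map that collapses $[r,r+j]$ to $r$. Directly from the definition,
$$\pi_{\mathbf 1}=\mathrm{id},\qquad\pi_u\pi_t=\pi_{tu},\qquad\pi_t\tilde\theta=\tilde\theta\,\pi_{t\theta}.\tag{3}$$

**Proposition 5.** *The formula*
$$t\cdot x=\bar x+\check x\,\pi_t\tag{4}$$
*defines an action of $I$ on $S$, and $\mathbf 0\cdot x=\bar x\in A$.*

*Proof.* If $\pi_t$ fixes every element of $a$, then $(t\cdot x)(a)=x(a)$. Otherwise $\pi_ta$ is zero or a subset containing $r$, so $(t\cdot x)(a)\ge0$ by (ii). Hence $t\cdot x$ is a simplex of $X$, and $0,\dots,r$ are apex vertices of it.

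Since $\pi_t$ maps $[r,m]$ into itself, $\check x\pi_t$ satisfies (i). So $t\cdot x$ has no further apex vertices and lies in $S_q$, and (4) is its splitting. For the same reason, $\bar x\tilde\theta+\check x\tilde\theta$ is the splitting of $x\tilde\theta$. The three identities (3) now give
$$\mathbf 1\cdot x=x,\qquad t\cdot(u\cdot x)=(tu)\cdot x,\qquad(t\cdot x)\tilde\theta=(t\theta)\cdot(x\tilde\theta).$$
Finally, $\pi_{\mathbf 0}$ has image $[0,r]$, so $\check x\pi_{\mathbf 0}=0$ by (iii). ∎

**Example.** In $N\mathcal O_2$, take $r=0$ and let $x\in S_0$ be the edge given by the path $0\to1\to2$. Then $\bar x$ is the edge $0\to1$. The simplex $e_1\cdot s_0x\in S_1$ is the marked triangle that exhibits $x$ as the composite of $0\to1$ and $1\to2$.

## 5. Proofs of the theorems

**Proof of Theorem B.** By Lemma 2(a), it suffices to show that $A\nearrow X$.

Let $F_r\subset X$ be generated by $A$ and the simplices with at most $r$ apex vertices. Then $\bigcup_rF_r=X$, and $F_0=A$ by Lemma 3. Fix $r\ge0$ and let $S$ be as in Section 4. By Lemma 3 again, $F_{r+1}$ is generated by $F_r$ and the simplices of $S$. We prove $F_r\nearrow F_{r+1}$ by applying Lemma 1 to the simplicial subset $F_r\cap S$ of $S$. This subset contains $\mathbf 0\cdot S$ by Proposition 5.

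*Step 1: $F_r\cap S$ is stable.* Let $x\in F_r\cap S$. If $x\in A$, then $\check x=0$ and $t\cdot x=x$.

Otherwise $x=z\theta$, where $z$ has at most $r$ apex vertices. Then $\theta(i)=\theta(i+1)$ for some $i<r$. So $x\rho=x$, where $\rho=\delta_i\sigma_i$ sends $i$ to $i+1$ and fixes everything else. By (1) we have $\bar x\rho=\bar x$, and hence $\check x\rho=\check x$. Since $\rho$ commutes with $\pi_t$,
$$t\cdot x=(t\cdot x)\rho=s_id_i(t\cdot x),$$
with $s_i$ and $d_i$ taken in $X$. This lies in $F_r$, because $d_i(t\cdot x)$ has $r$ apex vertices.

*Step 2: horn attachments in $S$ give horn attachments in $X$.* For a simplicial subset $T$ of $S$ containing $F_r\cap S$, let $T^+\subset X$ be generated by $F_r$ and $T$.

We claim that $T^+\cap S=T$. Suppose that $x\in T$ and $x\theta\in S$. Then $\theta(i)\le r$ exactly when $i\le r$. If $\theta$ is the identity on $[0,r]$, it is an operator of $S$, so $x\theta\in T$. Otherwise $\theta$ misses an apex vertex of $x$, so $x\theta\in F_r\cap S\subset T$. This proves the claim.

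Now let $T\subset T'$ be a horn attachment $(w,j)$ in $S$. The first $r+1$ faces of $w$ in $X$ lie in $F_r$, and the others are its faces in $S$. By the claim, $T^+\subset(T')^+$ is the horn attachment $(w,k)$ in $X$, where $k=r+1+j$.

*Step 3: the attachments of Lemma 1 are complicial.* Here $w=e_{j+1}\cdot s_jx$, with $s_j$ taken in $S$, $x\in S_q$ and $0\le j\le q$. So $0<k<r+2+q$, and $r+2+q$ is the dimension of $w$ in $X$. By (4),
$$w=\bar x\,\sigma_k+\check x\,\sigma_k\,\pi_{e_{j+1}}.$$
The map $\sigma_k$ identifies $k$ with $k+1$, and $\pi_{e_{j+1}}$ identifies $k-1$ with $k$. So both terms vanish on every subset containing $k-1,k,k+1$, which is (2).

The operation $T\mapsto T^+$ preserves increasing unions. It sends $F_r\cap S$ to $F_r$ and $S$ to $F_{r+1}$. Lemma 1 therefore gives $F_r\nearrow F_{r+1}$ for every $r$, and so $A\nearrow X$. ∎

**Proof of Theorem A.** We show by induction that $\Delta[n]\nearrow NC[n]$. For $n=0$ the two are equal. For $n\ge1$, Lemma 2(b) and the relation $A\nearrow X$ for $K=C[n-1]$ give
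$$\Delta[n]=\Delta[0]\star\Delta[n-1]\ \nearrow\ \Delta[0]\star NC[n-1]\ \nearrow\ NC[n]=N\mathcal O_n.$$
By Lemma 2(a), $\iota_n$ is an inner complicial anodyne extension. Only pushouts and transfinite composites have been used. ∎

## 6. The theorems of Gagna, Ozornova and Rovelli

This section is not needed for Theorem A.

A *strong Steiner complex* is one with a unital, strongly loop-free basis [St1]. For such a complex $K$, the nerves $NK$ and $N(v\star K)$ are the complicial nerves of the associated ω-category and of its left cone, and likewise for the right cone ([St1, Theorem 5.6], [AM, §6]).

Strong Steiner complexes satisfy (P). Unitality makes $K$ a based complex in which the boundary of every basis element of positive degree has a positive term. Strong loop-freeness gives a partial order on the basis such that $b<a<b'$ whenever $a$ occurs positively in $\partial b$ and negatively in $\partial b'$. Suppose that $c\ge0$ is a non-zero cycle of positive degree, and take $b$ maximal in its support. A positive term of $\partial b$ must cancel against a negative term of $\partial b'$ for some $b'$ in the support. Then $b<b'$, a contradiction. So Theorem B contains the left cone theorem of [GOR].

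The right cone theorem is not a formal consequence of the left one in [GOR], because strong Steiner complexes are not closed under the relevant duality. Condition (P) is closed under it. Let $K^{\mathrm{op}}$ be $K$ with the boundary in degree $q$ multiplied by $(-1)^q$. It has the same cycles as $K$, and the right cone is $K\star v=(v\star K^{\mathrm{op}})^{\mathrm{op}}$. Reversing $[m]$ identifies $C[m]^{\mathrm{op}}$ with $C[m]$, and hence $N(K^{\mathrm{op}})$ with $(NK)^{\mathrm{op}}$. Reversal also preserves the generating inner complicial anodyne extensions. So Theorem B for $K^{\mathrm{op}}$ shows that
$$NK\star\Delta[0]\to N(K\star v)$$
is an inner complicial anodyne extension for every based complex $K$ without positive cycles.
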